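\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\vD}{\mathsf{D}}
\newcommand{\vJ}{\mathsf{J}}
\newcommand{\vK}{\mathsf{K}}
\newcommand{\vQ}{\mathsf{Q}}
\newcommand{\vS}{\mathsf{S}}
\begin{document}

\begin{center}
{\LARGE\bf Three-dimensional order and partial disorder\\[1mm]
in the Penrose antiferromagnet: exact results}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{6mm}

\begin{center}\begin{small}\parbox{5in}{
Classical Heisenberg antiferromagnets with distance-dependent exchange are
studied on the infinite Penrose tiling. In the limit of a strong shortest
bond, all ground states are determined for an interval of the third-neighbour
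coupling. They consist of a collinear quasiperiodic subtiling and of freely
rotating clusters, which become noncoplanar at a sharp threshold. The energy,
the energy subtilings and the disordered fraction follow in closed form.
Noncoplanarity of every ground state and, with easy-axis anisotropy, partial
disorder are also proved at finite couplings. One ingredient holds for every
planar tiling of finite local complexity: all coplanar ground states have the
same energy map. For the two couplings used in earlier simulations, the Penrose
ground states are proved to be noncollinear.
\vspace{6mm}

{\it Key words:} Quasicrystals; Penrose tiling; Noncoplanar order;
Partial disorder; Exact ground states}\end{small}\end{center}
\vspace{6mm}

\section{Introduction}

On a periodic lattice, the classical ground states of an antiferromagnet can
often be found by Fourier transformation. No such method is available for a
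frustrated quasicrystal. Experiments show both partial and long-range order.
Zn-Mg-Ho gives diffuse magnetic scattering of icosahedral symmetry
\cite{Sato}, whereas Au-In-Eu orders antiferromagnetically \cite{Tamura}.

Vedmedenko, Grimm and Wiesendanger simulated classical vector spins on the
octagonal tiling \cite{VGW04} and on four tilings with tenfold symmetry
\cite{VGW05}. For the Penrose tiling, among others, they reported a
three-dimensional noncollinear structure. It splits into subtilings of
different energy, some magnetically ordered and some disordered. Later
simulations found long-range order in models with RKKY exchange \cite{TC}, and
order coexisting with fluctuating moments \cite{ABA}. Analytical work covers
planar spins on a subgraph of the Penrose tiling \cite{JMV}, a quantum dimer
ground state \cite{Ghosh}, and cluster models on square-triangle tilings
\cite{Jag}. A recent model on the octagonal tiling is solvable at two points
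where it decouples, and its coplanar phase was obtained numerically and
perturbatively \cite{Hong}. To our knowledge, neither the three-dimensional
structure nor the partial disorder has been proved for a Penrose
antiferromagnet whose exchange depends only on distance.

Here we prove both. Theorem~\ref{exact} gives all ground states in the limit of
a strong shortest bond, which includes the rapid-decay limit of exponential
exchange. Theorems~\ref{aniso} and~\ref{three} establish partial disorder and
noncoplanarity in explicit regions of finite couplings. The second of these
rests on Theorem~\ref{alt}, which applies to all the tilings of \cite{VGW05}.
For the two particular couplings of \cite{VGW05}, Theorem~\ref{old} proves
noncollinearity, and for one of them it fixes the energy to within $0.25\%$.
Whether the ground states at these two couplings are noncoplanar is not decided
here.

\section{Calculations and results}

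We place unit vectors $\bS_x\in\mathbb{R}^3$ on the vertices of a tiling with
unit edges and use the Hamiltonian of \cite{VGW05},
\begin{equation}\label{H}
H=\sum_{\{x,y\}}J(|x-y|)\,\bS_x\cdot\bS_y-K_1\sum_x(S^z_x)^2 .
\end{equation}
The exchange has finite range, and $K_1=0$ unless stated otherwise. The local
energy is $E_x=\bS_x\cdot\sum_{y\ne x}J(|x-y|)\bS_y$. A \emph{ground state} is
a configuration whose energy cannot be lowered by changing finitely many spins.
We call a model \emph{uniformly three-dimensional} if there are $R,\delta>0$
such that, in every ground state, every disc of radius $R$ contains three spins
with triple product at least $\delta$.

Let $\tau=(1+\sqrt5)/2$. The three shortest distances in the rhombic Penrose
tiling are $1/\tau$, $1$ and $2\sin36^\circ$. The \emph{$(g,j)$ model} has
\[
J(1/\tau)=g,\qquad J(1)=1,\qquad J(2\sin36^\circ)=j,
\]
with $g,j\ge0$ and no further couplings. The short-range model of \cite{VGW05}
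is $g=1$, $j=0$.

\paragraph{Geometry.}
We use the following standard facts \cite{dB,Henley,BG}. There are eight vertex
types. Their successive angles, in units of $36^\circ$, and their frequencies
are
\[
\begin{array}{lll@{\qquad}lll}
\vS&(2,2,2,2,2)&\tau^{-5}/\sqrt5&\vJ&(1,2,1,3,3)&\tau^{-3}\\
\vK&(2,2,2,4)&\tau^{-5}&\vS_3&(1,1,2,1,1,2,2)&\tau^{-6}\\
\vQ&(2,4,4)&\tau^{-4}&\vS_4&(1,1,2,2,2,2)&\tau^{-7}\\
\vD&(3,3,4)&\tau^{-2}&\vS_5&(2,2,2,2,2)&\tau^{-7}/\sqrt5
\end{array}
\]
Each vertex has an index in $\{1,2,3,4\}$, which changes by one along an edge.
The vertices of index $1$ or $4$ are those of type $\vS$, $\vK$ or $\vQ$. We
call them \emph{poles}. Every rhombus has exactly one pole, at an angle $2$ or
$4$, and the index of the opposite corner differs from that of the pole by two.
We call the vertices $\vS_3,\vS_4,\vS_5$ \emph{hubs}.

An edge flanked by angles $(a,b)$ at one end is flanked by $(5-a,5-b)$ at the
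other. Comparison with the table gives four rules.
\begin{enumerate}
\item[(G1)] The short diagonal of a thin rhombus joins a $\vD$ to a pole $p$.
The acute corners are two $\vJ$'s if $p$ is a $\vK$, and a $\vJ$ and a hub if
$p$ is a $\vQ$. The third edge at the $\vD$ ends at a pole $s$ of type $\vS$ or
$\vK$. We call $s\to p$ a \emph{link}. (These segments also appear in
\cite{MSS}.)
\item[(G2)] A $\vJ$ is joined by edges to one hub and to both ends of two such
diagonals. The two links $s\to p$ and $s\to p'$ start at the same pole, namely
that of the rhombus with angle $2$ at the $\vJ$.
\item[(G3)] Each $\vQ$ is adjacent to one hub, which is also adjacent to the
two $\vD$'s on the diagonals of this $\vQ$. The neighbours of a hub other than
$\vQ$'s form a regular pentagon. It reads $\vJ\vJ\vJ\vJ\vJ$ for $\vS_5$,
$\vJ\vJ\vJ(\vD\vD)$ for $\vS_4$ and $\vJ(\vD\vD)(\vD\vD)$ for $\vS_3$, where
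each bracket belongs to one $\vQ$.
\item[(G4)] The two thick rhombi next to the thin rhombus at a $\vK$ have
corners $\vK$, $\vJ$, hub, $\vD$. Hence both links that start at a $\vK$ end at
a $\vQ$.
\end{enumerate}
The poles of two rhombi with a common edge coincide or are joined by at most
two links. The graph of links is therefore connected.

To list the bonds, cut every rhombus along its short diagonal. A segment
between vertices that is not made of sides of this triangulation crosses two
triangles from a corner to the opposite side. All altitudes are at least
$\sin36^\circ$, so its length is at least $2\sin36^\circ$. Equality holds only
for the two $\vD$'s of one $\vQ$. The $j$-bonds are thus these pairs and the
short diagonals of thick rhombi. Assign each thick rhombus to the corner
opposite its pole. The $j$-bonds are then the sides of the pentagons in (G3)
and, for each $\vJ$, the pair of its $\vD$ neighbours.

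\paragraph{Exact solution.}
In the \emph{rigid model} $g=\infty$, each $\vD$ spin is constrained to equal
$-\bS_p$, where $p$ is the other end of its diagonal. We drop the constant
energy of the diagonals. By (G2), four of the five edge terms at each $\vJ$
cancel. By (G3), a $\vQ$ and its two $\vD$'s act on their hub as the single
spin $-\bS_\vQ$. Hence
\begin{equation}\label{Hinf}
H_\infty=-\sum_{s\to p}\bS_s\cdot\bS_p+j\sum_{\vJ}\bS_p\cdot\bS_{p'}
+\sum_{\vQ}j+\sum_{\rm hubs}W_n ,
\end{equation}
where a hub of type $\vS_n$ with spin $\bc$ carries the \emph{wheel}
\[
W_n=\sum_{k\in\mathbb{Z}_n}\bigl(\bc\cdot\bu_k+j\,\bu_k\cdot\bu_{k+1}\bigr).
\]
The rim spins $\bu_k$ are those of the pentagon, with each bracket counted
once. Put
\[
(\gamma_3,\gamma_4,\gamma_5)=\Bigl(\frac12,1,\frac\tau2\Bigr),\qquad
j_n=\frac1{2(1+\gamma_n)},\qquad x_n=\min\Bigl(1,\frac{j_n}{j}\Bigr).
\]
Thus $j_3=1/3$, $j_4=1/4$ and $j_5=(5-\sqrt5)/10=0.276\ldots$

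\begin{theorem}\label{exact}
Let $0\le j<3/10$. On every Penrose tiling, the ground states of the rigid
model are exactly the following configurations, where $\bn$ is any unit vector.
\begin{enumerate}
\item[(a)] All poles and $\vS_3$ hubs have spin $\bn$. All $\vD$'s, the $\vJ$
of each $\vS_3$ and the middle $\vJ$ of each $\vS_4$ have spin $-\bn$.
\item[(b)] Each $\vS_4$ hub has any spin $\bc$ with $\bc\cdot\bn=x_4$. Its two
outer $\vJ$'s have spin $\bn-2x_4\bc$.
\item[(c)] Each $\vS_5$ hub has any spin $\bc$, and its rim is
\[
\bu_k=-x_5\bc+\sqrt{1-x_5^2}\,
\Bigl(\mathbf{e}_1\cos\frac{4\pi k}5+\mathbf{e}_2\sin\frac{4\pi k}5\Bigr)
\]
for any orthonormal frame $(\bc,\mathbf{e}_1,\mathbf{e}_2)$.
\end{enumerate}
The choices at different hubs are independent. The energy per site is
\begin{equation}\label{einf}
-(1-j)\tau^{-2}+\tau^{-6}w_3+\tau^{-7}w_4+\frac{\tau^{-7}}{\sqrt5}w_5,
\end{equation}
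where $w_n=n[j(1+\gamma_n)x_n^2-x_n-j\gamma_n]$. In particular, collinear
ground states exist precisely for $j\le1/4$, and coplanar ones precisely for
$j\le j_5$.
\end{theorem}

\begin{proof}
\emph{Step 1: the wheels.} Let $\bA_m=n^{-1}\sum_k\bu_ke^{-2\pi imk/n}$. Since
$\sum_m|\bA_m|^2=1$,
\[
\frac{W_n}n=\bc\cdot\bA_0+j(1+\gamma_n)|\bA_0|^2-j\gamma_n
+j\sum_{m\ne0}\Bigl(\gamma_n+\cos\frac{2\pi m}n\Bigr)|\bA_m|^2 .
\]
The last sum is nonnegative and $|\bA_0|\le1$. So $W_n\ge w_n$, with equality
exactly when $\bA_0=-x_n\bc$ and, for $n=5$, $\bA_{\pm1}=0$.

For $n=3$ we have $x_3=1$, so all rim spins equal $-\bc$. For $n=4$ the
coefficients with $m=\pm1$ are positive, so equality also requires
$\bA_{\pm1}=0$. Thus $\bu_k=-x_4\bc+(-1)^k\bA_2$ with $\bA_2\perp\bc$, which is
(b) when $\bu_0=-\bn$. For $n=5$ we get
$\bu_k=-x_5\bc+\mathbf{a}\cos\theta+\mathbf{b}\sin\theta$ at $\theta=4\pi k/5$.
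The squared length of the right side, minus one, is a trigonometric polynomial
of degree two with five zeros. It vanishes identically, which gives (c).

\emph{Step 2: the poles.} Write $\Delta_\ell=|\bS_s-\bS_p|^2$ for a link
$\ell$. Up to a constant, the first two sums in \eqref{Hinf} are half of
\[
\Phi=\sum_\ell\Delta_\ell-j\sum_\vJ|\bS_p-\bS_{p'}|^2 .
\]
If a path from $p$ to $p'$ has weights $\omega_\ell>0$, the Cauchy--Schwarz
inequality gives
$\sum\omega_\ell\Delta_\ell\ge(\sum\omega_\ell^{-1})^{-1}|\bS_p-\bS_{p'}|^2$.
Let each $\vJ$ use its two links with weights
\[
\tfrac35\ \text{ for }\vK\to\vQ,\qquad
\tfrac34\ \text{ for }\vS\to\vQ,\qquad
\tfrac12\ \text{ for }\vS\to\vK .
\]
By (G4), the types of $(s;p,p')$ are $(\vK;\vQ,\vQ)$, $(\vS;\vQ,\vQ)$,
$(\vS;\vQ,\vK)$ or $(\vS;\vK,\vK)$. The resulting coefficients are $3/10$,
$3/8$, $3/10$ and $1/4$.

In the last case, (G4) shows that the $\vJ$ lies between two $\vD$'s on its
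pentagon, so its hub is an $\vS_3$. The links through the four $\vD$'s of this
hub form a second path $p\to\vQ\leftarrow s'\to\vQ'\leftarrow p'$. We give it
the weights $\frac25,\frac14,\frac14,\frac25$. This raises the coefficient to
$\frac14+\frac1{13}>\frac3{10}$. For every $\vJ$ we now have
\[
G_\vJ=\sum_\ell\omega_\ell\Delta_\ell-\tfrac3{10}|\bS_p-\bS_{p'}|^2\ge0,
\]
where the sum runs over its one or two paths. By (G1), the total weight
$\Omega_\ell$ placed on any link is at most one. Therefore
\begin{equation}\label{sos}
\Phi=\frac{10j}3\sum_\vJ G_\vJ
+\sum_\ell\Bigl(1-\frac{10j}3\Omega_\ell\Bigr)\Delta_\ell ,
\end{equation}
and the last coefficients are at least $1-10j/3>0$.

Up to a constant, $H_\infty$ is thus a sum of bounded nonnegative local terms,
namely $W_n-w_n$ and the terms of $\Phi/2$ in \eqref{sos}. Since the graph of
links is connected, they all vanish exactly on the configurations (a)--(c).
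These are therefore ground states, and the frequencies give \eqref{einf}.

\emph{Step 3: there are no other ground states.} Assign each local term to one
of its sites. For a given ground state, let $N(L)$ be the sum of the terms in
the disc $|x|\le L$. Fix $r$ large compared with the range of the terms. Below,
$C$ denotes constants that depend only on $j$ and $r$. We claim that
\begin{equation}\label{cacc}
N(L)\le C\,[N(L')-N(L)]+\frac{C}{\ln(L'/L)}
\qquad(L\ge r,\ L'\ge L+3r).
\end{equation}

Let $\eta_x$ equal $1$ for $|x|\le L+r$ and $0$ for $|x|\ge L'-r$, and be
linear in $\ln|x|$ in between. Then
$\sum_{s\to p}(\eta_s-\eta_p)^2\le C/\ln(L'/L)$. For a fixed unit vector $\bn$,
put $\mathbf{v}_p=\eta_p\bn+(1-\eta_p)\bS_p$ at each pole.

We return to the unit sphere by the averaged projection of Hardt and Lin
\cite{HL}. For $|\mathbf{a}|\le1/2$, let $\tilde\bS_p$ be the point where the
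ray from $\mathbf{a}$ through $\mathbf{v}_p$ meets the sphere. Then
\[
|\tilde\bS_s-\tilde\bS_p|\le
C\,|\mathbf{v}_s-\mathbf{v}_p|\,/\,|\mathbf{v}_p-\mathbf{a}| .
\]
In three dimensions, the average of $|\mathbf{v}_p-\mathbf{a}|^{-2}$ over
$\mathbf{a}$ is bounded. So, for some $\mathbf{a}$, the sum of the new
$\Delta_\ell$ over the disc of radius $L'$ is bounded by the right side of
\eqref{cacc}.

Next reset the hubs and $\vJ$'s of all wheels within radius $L'-r/2$. Wheels
with $n=4,5$ can be minimised whatever the poles are. For $n=3$, take
$\bc=\tilde\bS_\vQ$ and give the $\vJ$ the spin $-\bc$. Then
$W_3-w_3\le C|\tilde\bS_\vQ-\tilde\bS_{\vQ'}|^2$. Every term that has changed
or lies within radius $L$ is now bounded by $C$ times a sum of nearby new
$\Delta_\ell$. The energy cannot have decreased, and \eqref{cacc} follows.

Suppose that $N(L_0)>0$ for some $L_0\ge r$. With $C$ from \eqref{cacc}, set
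$L_{k+1}=(L_k+3r)e^{2C/N(L_k)}$. Then $N(L_{k+1})\ge(1+\frac1{2C})N(L_k)$. So
$N(L_k)$ grows exponentially, $\sum_k1/N(L_k)$ converges, and $L_k=O(k)$. This
contradicts $N(L)=O(L^2)$. Hence all local terms vanish.
\end{proof}

\paragraph{Subtilings and scattering.}
Consider $j_5<j<3/10$. A hub $\vS_n$ has local energy $-nx_n$. The $\vJ$
vertices split into three subtilings:
\[
\begin{array}{l|ccc}
\text{hub of the }\vJ&\vS_3&\vS_4&\vS_5\\\hline
\text{local energy}&2j-1&-2j&-\tau j\\
\text{frequency}&\tau^{-6}&3\tau^{-7}&\sqrt5\,\tau^{-7}
\end{array}
\]
These energies are the same in all ground states. As observed in \cite{VGW05},
the energy subtilings differ from the vertex types. However, the connection
found there between high energy and disorder does not hold in this model. The
$\vS_5$ hubs have $E_x<-4.6$ and are free, while the $\vJ$'s of $\vS_3$ have
$E_x>-0.45$ and are ordered.

Now fix $\bn$ and make the choices in (b) and (c) independently and uniformly.
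The mean spin at $x$ is $m_x\bn$. Here $m_x=\pm1$ on the sites in (a), $x_4$ on
the $\vS_4$ hubs, $1-2x_4^2$ on their outer $\vJ$'s, and $0$ on the $\vS_5$
wheels. The completely disordered sites therefore have frequency
\[
6\tau^{-7}/\sqrt5=0.0924\ldots
\]
By the strong law of large numbers, the spin autocorrelation is almost surely
that of $m_x$ plus the averaged covariance within wheels. The function $m_x$ is
determined by a bounded patch around $x$, so it has pure point diffraction
\cite{BG}. The covariance has finite range. It adds a smooth diffuse background
whose mean intensity per site is the average of $1-m_x^2$, that is,
\[
\tau^{-7}\bigl[\,6/\sqrt5+(1-x_4^2)(1+8x_4^2)\bigr].
\]

\paragraph{Finite couplings.}
We shall repeatedly use compactness. A sequence of tilings with spins, each
centred at a vertex, has a locally convergent subsequence. If the couplings
converge, a limit of ground states is a ground state.

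This remains true for $g\to\infty$. Replacing a $\vD$ spin by $-\bS_p$ shows
that $g|\bS_p+\bS_\vD|^2$ is bounded, so the limit obeys the constraint. An
improvement of the limit on finitely many sites, taken to include whole
diagonals, would also lower the energy at large finite $g$. Consequently, for
$j<3/10$, any radius and any accuracy, all ground states with $g$ large enough
agree to that accuracy, in every disc of that radius, with a state of
Theorem~\ref{exact}. The same holds, with $j=0$, for $J(r)=e^{\kappa(1-r)}$
with a fixed cut-off $\ge1$ and $\kappa$ large.

With an easy axis, the degeneracy is exact at finite $g$.

\begin{theorem}\label{aniso}
Let $j=0$, $g>3$ and $K_1>18/(g-3)$. Up to a constant, $H$ is a sum of
nonnegative local terms. They all vanish exactly on those states of
Theorem~\ref{exact} whose spins lie along the $z$ axis. These ground states
have energy $-(g+2)\tau^{-2}-K_1$ and entropy $\tau^{-7}\ln2/\sqrt5$ per site.
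\end{theorem}

\begin{proof}
For a link $s\to p$, let $\mm=\bS_p+\bS_\vD$, and let $a,a'$ be the acute
corners of its thin rhombus. Put $\rho_x=\sqrt{1-(S_x^z)^2}$. With $H_\infty$
read as a function of the spins other than $\vD$'s,
\[
H=H_\infty+\sum_{s\to p}\Bigl[\frac g2|\mm|^2-g
+\mm\cdot(\bS_s+\bS_a+\bS_{a'})\Bigr]+K_1\sum_x(\rho_x^2-1).
\]
We have $\mm\cdot\bS_p=|\mm|^2/2$ and $|\bS_p\times\bS_x|\le\rho_p+\rho_x$.
Hence $\mm\cdot\bS_x\ge-|\mm|^2/2-|\mm|(\rho_p+\rho_x)$. The bracket plus $g$ is
therefore at least
\[
\frac{g-3}2|\mm|^2-|\mm|(3\rho_p+\rho_s+\rho_a+\rho_{a'})
\ge-\frac{3\,(3\rho_p^2+\rho_s^2+\rho_a^2+\rho_{a'}^2)}{g-3}.
\]
Summed over links, the right side contains each $\rho_x^2$ with a coefficient
of modulus at most $18/(g-3)$. The anisotropy more than compensates this. All
terms vanish exactly when every $\rho_x$ and every $\mm$ is zero and the terms
of $H_\infty$ vanish. Each $\vS_5$ wheel retains two orientations.
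\end{proof}

\paragraph{The energy map of a coplanar ground state.}
For finite systems, the role of the local energies as Lagrange parameters is
well known \cite{LK,Schmidt}. The next theorem shows that in the plane they are
unique for infinite systems too, although no boundary condition is imposed.

\begin{theorem}\label{alt}
Let $K_1=0$ and let $J(r)$ be any exchange of finite range. On a planar tiling
of finite local complexity, any two coplanar ground states have the same local
energy at every site.

For the local isomorphism class of a repetitive such tiling, one of the
following holds.
\begin{enumerate}
\item[(i)] The model is uniformly three-dimensional, and remains so under small
changes of $K_1$ and of finitely many couplings.
\item[(ii)] Every tiling in the class has a coplanar ground state, whose local
energies are invariant under all symmetries of that tiling.
\end{enumerate}
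\end{theorem}

\begin{proof}
Let $\bS$ be a coplanar ground state. Define $M_{xy}=J(|x-y|)$ for $x\ne y$ and
$M_{xx}=-E_x$. Stationarity gives $M\bS=0$. Tilting the spins out of their
plane by angles $tf_x$ changes the energy by
$\frac12t^2\langle f,Mf\rangle+O(t^4)$. Thus
\begin{equation}\label{psd}
M\bS=0,\qquad\langle f,Mf\rangle\ge0\quad\text{for all finitely supported }f .
\end{equation}
For finitely supported $\eta$, the first relation gives
\begin{equation}\label{ims}
\langle\eta\bS,M\eta\bS\rangle
=-\sum_{\{x,y\}}J(|x-y|)\,\bS_x\cdot\bS_y\,(\eta_x-\eta_y)^2 .
\end{equation}
Let $\bS'$ be a second coplanar ground state, with matrix $M'$. Since $M-M'$ is
diagonal and all spins have unit length,
\[
\langle\eta\bS',M\eta\bS'\rangle+\langle\eta\bS,M'\eta\bS\rangle
=\langle\eta\bS,M\eta\bS\rangle+\langle\eta\bS',M'\eta\bS'\rangle .
\]
Let $\eta$ fall logarithmically from $1$ at radius $L$ to $0$ at radius $L^2$.
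By \eqref{ims}, the right side is $O(1/\ln L)$. Both terms on the left are
nonnegative, so both tend to zero. The Cauchy--Schwarz inequality for $M$ gives
$|(M\eta\bS')_x|^2\le M_{xx}\langle\eta\bS',M\eta\bS'\rangle$. Hence
$M\bS'=0=M'\bS'$, and so $M=M'$.

If (i) fails, there are ground states, at couplings tending to the given ones,
whose triple products tend to zero on growing discs. Compactness yields a
coplanar ground state on some tiling of the class. By repetitivity, every other
tiling of the class is a limit of translates of this one, so it also has a
coplanar ground state. A symmetry of a tiling maps such a state to another one,
and the first part gives (ii).
\end{proof}

We apply this to the Penrose tiling $T_5$ that has fivefold dihedral symmetry
about an $\vS_5$ vertex $o$ \cite{dB,BG}. No symmetry of the spins themselves is
assumed.

\begin{theorem}\label{three}
The $(g,j)$ model on the Penrose tilings is uniformly three-dimensional for
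$1/2\le j\le1$ and $g\ge65$. For every $j>j_5$, it is so for all sufficiently
large $g$. Both statements persist under small anisotropy and small further
couplings of a given finite range.
\end{theorem}

\begin{proof}
For every $j$, the $\vS_5$ wheels decouple in \eqref{Hinf}. For $j>j_5$ their
minimisers are noncoplanar by Step 1. Compactness then excludes alternative
(ii) for large $g$.

For the explicit region, suppose that (ii) holds. Write a coplanar ground state
on $T_5$ as complex numbers of modulus one. The five $\vJ$'s around $o$ have
spins $z_k$ and a common local energy $-\lambda$. By \eqref{psd},
\begin{equation}\label{rim}
\lambda z_k+j(z_{k-1}+z_{k+1})+z_o+\mu_k=0,
\end{equation}
where $\mu_k$ is the sum of the four spins on the two adjacent diagonals. The
test vector $\cos(4\pi k/5)$ on the rim gives $t:=\lambda-\tau j\ge0$.

Apart from its diagonal, a $\vD$ on these diagonals has couplings of total
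strength $f=3+3j$. Its spin is antiparallel to its field, so it makes an angle
of at most $\arcsin(f/g)$ with $-\bS_p$. Therefore
\[
|\mu_k|\le\epsilon:=\frac{2f}{\sqrt{g^2-f^2}}\le0.0928\,(1+j)
\le\min(0.279\,j,\ 0.186).
\]
Let $A_m=\frac15\sum_kz_ke^{-2\pi imk/5}$, and put
\[
x=|A_0|,\quad \rho^2=|A_1|^2+|A_{-1}|^2,\quad u=|A_2|,\quad v=|A_{-2}|,\quad
w^2=u^2+v^2 .
\]
Then $x^2+\rho^2+w^2=1$. The Fourier transform of \eqref{rim} and Parseval's
identity give
\[
\bigl|(t+(2+\tau)j)\,x-1\bigr|\le\epsilon,\qquad
(t+\sqrt5\,j)\,\rho\le\epsilon,\qquad tw\le\epsilon .
\]
In turn we obtain $\rho<1/8$, $x<0.63$, $w>0.76$, $t<0.25$ and $x>0.2$.

These values are incompatible with $|z_k|=1$. That condition implies
$\sum_mA_{m+n}\overline{A_m}=0$ for $n=1,2$, and these two equations give
\[
uv\le\rho\,(\sqrt2\,x+w)\le\sqrt3\,\rho,\qquad
x|u-v|\le\rho\Bigl(w+\frac\rho2\Bigr)\le\frac{\sqrt5}2\,\rho\sqrt{1-x^2}.
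\]
Since $1-x^2=\rho^2+(u-v)^2+2uv$, it follows that
\[
1-x^2\le\frac1{64}+\frac5{256}\Bigl(\frac1{x^2}-1\Bigr)+\frac{\sqrt3}4 .
\]
The left side minus the right side is concave in $x^2$. It exceeds $0.04$ at
$x^2=0.04$ and $0.12$ at $x^2=0.4$. It is therefore positive for $0.2<x<0.63$,
a contradiction.
\end{proof}

\paragraph{The couplings of the simulations.}
We finally turn to the two exchange laws used in \cite{VGW05}.

\begin{theorem}\label{old}
On the Penrose tilings, let $K_1=0$, and let either
\begin{enumerate}
\item[(a)] $J(r)=1$ for $r\le1$ and $J(r)=0$ otherwise, or
\item[(b)] $J(r)=e^{1-r}$ for $r\le2$ and $J(r)=0$ otherwise.
\end{enumerate}
Then there is an $R$ such that every ground state is noncollinear in every disc
of radius $R$. In case (a), the least energy per site of a collinear
configuration is $-\tau=-1.6180\ldots$, whereas that of a ground state lies
between $-1.6351$ and $-1.6315$.
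\end{theorem}

\begin{proof}
By compactness it suffices, for the first claim, to exclude collinear ground
states.

(a) Consider a thin rhombus with pole $p$, and put $t=|\bS_p+\bS_\vD|/2$. If
$p$ is a $\vK$, its five bonds have energy at least $2t^2-1-4t\ge-3$. If $p$ is
a $\vQ$, count the edge shared with the other thin rhombus with weight $1/2$.
Since $|\frac12\bS_p+\bS_\vD|=\frac12\sqrt{1+8t^2}$, the energy is at least
\[
F(t)=2t^2-1-2t-\tfrac12\sqrt{1+8t^2}.
\]
Each remaining edge contributes at least $-1$. For collinear spins,
$t\in\{0,1\}$ and $F(t)\ge F(1)=-5/2$. The N\'eel state attains all these
bounds, so the collinear minimum is $-2+\tau^{-2}=-\tau$. For general spins,
$\sqrt y\le y/5+5/4$ gives
\[
F(t)\ge\tfrac65t^2-2t-\tfrac{69}{40}\ge-\tfrac52-\tfrac7{120}.
\]
The energy per site is thus at least $-\tau-\frac7{60}\tau^{-4}>-1.6351$.

For the upper bound, give a vertex of index $i$ the spin
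$(-1)^i(\cos\phi,\pm\sin\phi,0)$, with the upper sign for $i=1,2$. Take
$\phi=38^\circ$ on $\vQ$, $24^\circ$ on $\vS,\vK,\vD$, $4^\circ$ on $\vJ$ and
$-4^\circ$ on hubs. Edges outside thin rhombi remain antiparallel. Write
$v_\alpha=1-\cos\alpha^\circ$. Relative to the N\'eel state, the energy changes
by
\begin{align*}
2v_{34}+v_{42}+2v_{28}+2v_{20}-2v_{62}&<-0.1075&&\text{per }\vQ,\\
2v_{20}+2v_{28}-v_{48}&<0.0239&&\text{per }\vK .
\end{align*}
This configuration has energy per site below $-1.6315$. Inserting it in a large
disc shows that the same holds for every ground state, which therefore cannot
be collinear.

(b) A collinear ground state on any Penrose tiling would give one on $T_5$, say
$\sigma_x=\pm1$. Rules (G1)--(G4) and the mirror symmetry determine the
vertices within distance $\tau+2$ of $o$. With $b=2\sin72^\circ$, their polar
coordinates, with angles modulo $72^\circ$, are
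\[
\begin{array}{cccccccc}
\vJ&\vQ&\vD&\vK&\vS_4&\vJ'&\vD'&\vJ''\\\hline
1&\tau&b&\tau^2&\tau^2&\tau b&2\tau&\tau+2\\
0^\circ&36^\circ&\pm18^\circ&0^\circ&36^\circ&\pm18^\circ&0^\circ&36^\circ
\end{array}
\]
The sites of the first two rings have the following neighbour shells.
\[
\begin{array}{cc|ll}
r&J(r)&\text{around }\vJ&\text{around }\vQ\\\hline
0.618&1.465&&2\vD\\
1&1&o,\ 2\vQ,\ 2\vD&2\vJ,\ \vS_4\\
1.176&0.839&2\vJ&\\
1.543&0.581&2\vD&\\
1.618&0.539&\vK&o,\ 2\vD,\ 2\vK,\ 2\vJ'\\
1.902&0.406&2\vJ,\ 2\vS_4&2\vQ\\
2&0.368&&\vJ''
\end{array}
\]
By Theorem~\ref{alt}, $E_x$ is constant on each ring. The distances are
algebraic, and exponentials of distinct algebraic numbers are linearly
independent over $\mathbb{Q}$ (Lindemann--Weierstrass \cite{Baker}). Hence each
integer $\sigma_x\sum_{|y-x|=r}\sigma_y$ is separately constant on each ring.

On a ring of five sites, constancy of $\sigma_k(\sigma_{k-1}+\sigma_{k+1})$
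forces all products $\sigma_k\sigma_{k+1}$ to be equal, and hence to be $1$. So
the $\vJ$ ring is uniform, say with spin $+1$, and the $\vQ$ ring has a common
spin $q$. The other shells show that the $\vK$ and $\vS_4$ rings have common
spins $s$ and $c$, and that the mean spin $d$ of the $\vD$ ring is $0$ or
$\pm1$.

Now apply \eqref{psd} to $\cos(4\pi k/5)$ on the $\vJ$ ring and on the $\vQ$
ring. This gives $-E_\vJ\ge1.106$ and $-E_\vQ\ge0.656$. Averaged over the ring,
the first inequality yields
\begin{equation}\label{c1}
\sigma_o+2q+3.162\,d+0.539\,s+0.811\,c\le-3.59 .
\end{equation}
This forces $q=-1$ and $d\ne1$. Bounding the spins at $\vJ'$ and $\vJ''$ by
one, the second inequality yields
\begin{equation}\label{c2}
0.539\,\sigma_o+4.008\,d+1.078\,s+c\ge-1.98 .
\end{equation}
If $d=0$, then \eqref{c1} forces $\sigma_o=s=c=-1$, which violates \eqref{c2}.
If $d=-1$, then \eqref{c2} forces $\sigma_o=s=c=1$, which violates \eqref{c1}.
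\end{proof}

The trial state in (a) is coplanar. For that coupling, the third spin dimension
can therefore lower the energy by at most $0.0036$ per site.

\section{Summary}

We have determined all ground states of the Penrose antiferromagnet with rigid
shortest bonds and third-neighbour coupling $0\le j<3/10$. A collinear
quasiperiodic subtiling coexists with independent wheels. Every ground state is
noncollinear for $j>1/4$ and noncoplanar for $j>(5-\sqrt5)/10$. The solution
gives in closed form the features seen in simulations: a three-dimensional
structure, energy subtilings that differ from the vertex types, and a spatially
ordered subtiling without magnetic order.

At finite couplings, we have proved partial disorder in an explicit region with
easy-axis anisotropy, and noncoplanarity of all ground states on an open set of
couplings. For the two exchange laws of \cite{VGW05} we have proved
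noncollinearity. Their noncoplanarity remains open, as does the choice between
the two cases of Theorem~\ref{alt} for the other frustrated tenfold tilings.

\end{document}
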